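\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oPo}{\stackrel{p}{\longrightarrow}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\Large Bootstrapping the Kaplan-Meier Estimator on the Whole Line\\ without a Limit Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all pairs of survival and censoring distributions for which Efron's bootstrap consistently estimates the law of the maximal error of the Kaplan-Meier estimator over the whole support. Neither distribution has to be continuous. The criterion covers cases in which the estimator is not uniformly $\sqrt n$-consistent, and even cases in which the bootstrap fails for the Kaplan-Meier process itself. Sufficiency follows from a finite-sample inequality with an absolute constant. As an application, the bootstrap confidence band for a whole continuous survival function is asymptotically exact whenever the ratio of the survival function to the censoring survival function is bounded.
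\end{abstract}

\section{Introduction}

The bootstrap of \cite{efron81} is a standard tool for assessing the error of the Kaplan-Meier estimator $\wh S_n$ of a survival function $S=1-F$. On intervals that end before the observations run out, it was justified by \cite{akritas86}, \cite{lo86} and \cite{horvath87}. \cite{dobler16} extended this to the whole support $[0,\tau]$. He assumed that $S$ is continuous and that the censoring survival function $G$ satisfies
\begin{equation}\label{cond:gill}
 \int_{(0,\tau]}\frac{\dd F}{G_-}<\infty .
\end{equation}
Under this condition $\sqrt n(\wh S_n-S)$ has a Gaussian limit on $D[0,\tau]$ \citep{gill83,ying89}. Dobler's Theorem~1 states that the bootstrap process converges conditionally, in probability, to the same limit. Its most direct use is a confidence band for all of $S$, obtained by bootstrapping
\[
 D_n=\sqrt n\sup_{0\le t\le\tau}|\wh S_n(t)-S(t)| .
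\]

Condition \eqref{cond:gill} excludes some very simple models, for instance survival and censoring times with a common continuous distribution. In that case $D_n\to\infty$ in probability, so no refinement of a weak convergence theorem can justify the band. But the band does not require a limit. It only requires the bootstrap distribution of $D_n$ to be close to the true one.

We find the necessary and sufficient condition for this, for arbitrary $S$ and $G$. For continuous $S$, with $r=S/G$, it reads
\begin{equation}\label{cond:int}
 I_K(t):=\int_0^t\exp\Big(-K\,\frac{r(t)}{r(s)}\Big)\frac{\dd F(s)}{S(s)}\longrightarrow\infty
 \quad\text{as }t\uparrow\tau,\quad\text{for every }K>0 .
\end{equation}
Whereas \eqref{cond:gill} forces $r\to0$, the test \eqref{cond:int} is passed by every bounded $r$ and by many unbounded ones. The same proofs show that $r\to0$ is the exact condition for bootstrapping the entire process. Hence the band remains valid in a range where the bootstrap of the process has already broken down.

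Several earlier results are close to ours. \cite{csorgo96} obtained Gaussian approximations of the product-limit process under arbitrary censoring, up to large order statistics. We need a joint version for the sample and the resample, and we derive it from the weighted approximations of \cite{cchm86}, \cite{mvz87} and \cite{mason01}. For uncensored data, such approximations were applied to the bootstrap by \cite{cm89}. The idea of justifying a band by coupling and anti-concentration, with no limit law, is taken from \cite{cck14}. Rates of uniform convergence of $\wh S_n$ on the whole line were characterized by \cite{chenlo97}, and \cite{chenying96} showed that the Hall--Wellner band can fail if it is extended to the last event. We are not aware of a published necessary and sufficient condition for bootstrapping $D_n$.

Section~\ref{sec:pre} fixes the notation and discusses the censoring conditions. The main theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:app} treats confidence bands and examples, and Section~\ref{sec:disc} describes what remains open. The proofs are collected in the Appendix.

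\section{Preliminary Results}\label{sec:pre}

Let $T_1,\dots,T_n$ be i.i.d.\ in $(0,\infty)$ with survival function $S$, and not almost surely constant. Let $C_1,\dots,C_n$ be i.i.d.\ in $(0,\infty]$ with survival function $G$, independent of the $T_i$. We observe $X_i=T_i\wedge C_i$ and $\delta_i=\one\{T_i\le C_i\}$. Put $H=SG$, $\Lambda=-\log S$ and $\tau=\inf\{t:S(t)=0\}\le\infty$. Let $Y(t)=\#\{i:X_i\ge t\}$, and let $N$ be the counting measure of the uncensored observations, which we call events. Then
\begin{equation}\label{eq:km}
 \wh S_n(t)=\prod_{s\le t}\Big(1-\frac{N\{s\}}{Y(s)}\Big)
 =\prod_{i:X_{i:n}\le t}\Big(1-\frac{\delta_{[i:n]}}{n-i+1}\Big),
\end{equation}
where events precede censorings at ties. The estimator is constant after the largest observation. Values at $\infty$ are defined as limits.

On compact subintervals of $\{H>0\}$, the process $W_n=\sqrt n(\wh S_n-S)$ converges weakly to
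\[
 W=S\cdot(B\circ\sigma^2),\qquad \sigma^2(t)=\int_{(0,t]}\frac{\dd(1/S)}{G_-},
\]
where $B$ is a Brownian motion. For $t<\tau$ define
\[
 r(t)=\frac{S(t)}{G(t)},\qquad \rho(t)=\sqrt{r(t)},\qquad m(t)=\E\sup_{s\le t}|W(s)| .
\]
We consider the two conditions
\begin{align}
 \rho(t)&\longrightarrow0\quad\text{as }t\uparrow\tau,\label{cond:A}\\
 \rho(t)/m(t)&\longrightarrow0\quad\text{as }t\uparrow\tau.\label{cond:B}
\end{align}
By convention, both are false if $G$ vanishes before $\tau$, and both mean $G(\tau-)>0$ if $F$ has an atom at $\tau$.

Since $r(t)\le\int_{(t,\tau]}\dd F/G_-$, and since $m$ is nondecreasing and eventually positive,
\[
 \eqref{cond:gill}\ \Longrightarrow\ \eqref{cond:A}\ \Longrightarrow\ \eqref{cond:B}.
\]
To interpret \eqref{cond:B}, note that the observations run out near the time $t$ with $nH(t)=1$. At that time $\rho(t)=\sqrt nS(t)$ is the normalized probability mass still remaining, and $m(t)$ is the size of the largest Gaussian fluctuation seen so far. For continuous $S$ there is no need to compute $m$.

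\begin{lemma}\label{lem:test}
Let $S$ be continuous and let $G>0$ on $[0,\tau)$. Then \eqref{cond:B} is equivalent to \eqref{cond:int}. Both hold if $r$ is bounded. If \eqref{cond:A} fails, then $D_n\oPo\infty$.
\end{lemma}

\section{Main Results}\label{sec:main}

Let $S_n^*$ be the Kaplan-Meier estimator computed from $n$ draws with replacement from the pairs $(X_i,\delta_i)$. Put $W_n^*=\sqrt n(S_n^*-\wh S_n)$ and $D_n^*=\sup_{[0,\tau]}|W_n^*|$. Write $P^*$ and $\E^*$ for probability and expectation given the data. The error of the bootstrap is measured by
\[
 \cK_n=\sup_{x}\big|P^*(D_n^*\le x)-P(D_n\le x)\big| .
\]

\begin{thm}\label{thm:main}
For arbitrary $S$ and $G$, we have $\cK_n\oPo0$ if and only if \eqref{cond:B} holds.
\end{thm}

Sufficiency comes from an inequality that holds for every sample size. The finite-sample counterparts of $\rho$ and $m$ are
\[
 \omega_n=\sup_{t\ge0}\frac{\sqrt n\,S(t)}{(1+nH(t))^{11/20}},\qquad
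 m_n=\E\sup\big\{|W(t)|:\ nS(t)G(t-)\ge1\big\}.
\]

\begin{thm}\label{thm:finite}
There is an absolute constant $C$ such that, for all $n$, $S$ and $G$,
\[
 \E\,\cK_n\le C\,(\omega_n/m_n)^{1/5}.
\]
Moreover, $\omega_n/m_n\to0$ if and only if \eqref{cond:B} holds.
\end{thm}

Thus the bound tends to zero whenever $\E\,\cK_n$ does. Because $C$ is absolute, the inequality also applies to models that change with $n$.

For comparison we record what happens to the process as a whole. Let
\[
 \cB_n=\sup_f\big|\E^*f(W_n^*)-\E f(W_n)\big| .
\]
Here $f$ ranges over the maps $D[0,\tau]\to[0,1]$ that are measurable for the projection $\sigma$-field and $1$-Lipschitz for the supremum norm.

\begin{prop}\label{prop:process}
For arbitrary $S$ and $G$, we have $\cB_n\to0$ in outer probability if and only if \eqref{cond:A} holds.
\end{prop}

For continuous $S$ satisfying \eqref{cond:gill}, Proposition~\ref{prop:process} and the weak convergence of $W_n$ give back Theorem~1 of \cite{dobler16}.

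\section{Applications}\label{sec:app}

\subsection*{Confidence Bands for the Whole Survival Function}

For $\alpha\in(0,1)$ let $q_n^*(\alpha)=\inf\{x:P^*(D_n^*\le x)\ge1-\alpha\}$. The band $\wh S_n\pm q_n^*(\alpha)/\sqrt n$ contains $S$ on all of $[0,\tau]$ with probability $\pi_n(\alpha)=P(D_n\le q_n^*(\alpha))$.

\begin{thm}\label{thm:band}
\textnormal{(a)} There is an absolute constant $C$ such that
\[
 \sup_{0<\alpha<1}|\pi_n(\alpha)-(1-\alpha)|\le C\,(\omega_n/m_n)^{1/10}.
\]
In particular, the band is asymptotically exact under \eqref{cond:B}.

\textnormal{(b)} Let $S$ be continuous. If $G$ vanishes before $\tau$, or if $\limsup_{t\uparrow\tau}\rho(t)/m(t)=\infty$, then $\liminf_n\pi_n(\alpha)=0$ for every $\alpha\in(0,1)$.
\end{thm}

\subsection*{Some Censoring Models}

\emph{Comparable tails.} Let $S$ be continuous, and let $r$ be bounded away from $0$ and $\infty$. This includes $G=S$. It also includes any two densities on a common compact interval that are bounded away from $0$ and $\infty$. Here $D_n\oPo\infty$ and the bootstrap of the process is inconsistent. The band is nevertheless asymptotically exact.

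\emph{Regular variation.} Let $S$ be continuous and $G=S^\beta L(S)$, where $L>0$ varies slowly at $0$. Write $r=\varphi(\Lambda)$ and $u=\Lambda(t)$. Then
\[
 I_K(t)=\int_0^u\exp\big(-K\varphi(u)/\varphi(u-v)\big)\,\dd v,\qquad
 \varphi(u)/\varphi(u-v)\to e^{(\beta-1)v}.
\]
For $\beta\le1$ the integral tends to infinity by Fatou's lemma. For $\beta>1$ it stays bounded by Potter's bounds. Hence $\cK_n\oPo0$ if and only if $\beta\le1$. In the Koziol--Green model $G=S^\beta$, this says that the probability of censoring is at most $1/2$.

\emph{Gamma distributions.} Let $T_1$ and $C_1$ have gamma distributions with a common scale and shapes $a$ and $b$. Then $r$ is asymptotic to a multiple of $\Lambda^{a-b}$. Condition \eqref{cond:gill} requires $b>a+1$, and \eqref{cond:A} requires $b>a$. The band is asymptotically exact for all $a$ and $b$.

\emph{A light censoring tail.} Let $S(t)=e^{-t}$ and $G(t)=e^{-t^2}$, so that $\sigma^2(t)\sim e^{t+t^2}/(2t)$. Doob's inequality gives
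$m(t)\le2\sum_{0\le j\le t}e^{-j}\sigma((j+1)\wedge t)=O(\rho(t)/\sqrt t)$. Thus Theorem~\ref{thm:band}(b) applies, although the two distributions have the same support.

\section{Discussion}\label{sec:disc}

The bootstrap reproduces the Gaussian fluctuations of the Kaplan-Meier estimator wherever many individuals are at risk. It does not reproduce the effect of the last few observations. For the process, this effect has to vanish. For the maximal error, it only has to be small compared with the earlier fluctuations.

Theorem~\ref{thm:main} settles the consistency of the bootstrap distribution of $D_n$, but one question about coverage is left open. If $0<\limsup\rho/m<\infty$, the bootstrap distribution is inconsistent, yet we have not excluded that its errors average out to the nominal coverage. Also, the exponents in Theorems~\ref{thm:finite} and~\ref{thm:band} have not been optimized, and in cases such as $G=S$ the bounds tend to zero very slowly.

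\vspace{.5cm}
\noindent{\Large\textbf{Appendix}}
\appendix
\medskip

Appendix~\ref{app:proofs} proves the results stated above. It uses a coupling, which is constructed in Appendix~\ref{app:coupling}, and two inequalities for Gaussian suprema, which are proved in Appendix~\ref{app:gauss}. The letter $C$ without an index denotes absolute constants that may change from line to line.

\section{Proofs}\label{app:proofs}

\subsection*{Reduction to exponential survival times}

We use the standard device of spreading each atom of $F$ over an interval; cf.\ \cite{major88}. Realize $T_i=\inf\{t:\Lambda(t)\ge\wt T_i\}$ with standard exponential $\wt T_i$, and put $\wt C_i=\Lambda(C_i)\in[0,\infty]$. Tildes refer to the model $(\wt T_i,\wt C_i)$.

We have $T_i\le t$ if and only if $\wt T_i\le\Lambda(t)$, so the indicators $\delta_i$ are unchanged. Sort the transformed sample, putting events before censorings at ties and ordering tied censorings by $C_i$. This also sorts the original sample, with events before censorings at ties. The same holds for each resample. Hence \eqref{eq:km} gives
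\[
 W_n=\wt W_n\circ\Lambda,\qquad W_n^*=\wt W_n^*\circ\Lambda .
\]
If $t$ is the least point with $\Lambda(t)\ge u$, then $\wt G(u-)=G(t-)$. By substitution, $\sigma^2=\wt\sigma^2\circ\Lambda$. Let $R=\Lambda([0,\tau])$, and define $\wt m$ and $\wt m_n$ with the suprema restricted to $R$. It follows that $m=\wt m\circ\Lambda$ and $m_n=\wt m_n$.

Next, $\wt S(\Lambda(t))=S(t)$ and $\wt G(\Lambda(t))\le G(t)$. Conversely, for $u<\infty$ put $t_u=\inf\{t:\Lambda(t)>u\}$. There are two possibilities:
\begin{itemize}
\item $\Lambda(t_u)=u$, and then $(\wt S,\wt G,\wt m)(u)=(S,G,m)(t_u)$;
\item $\Lambda(t_u)>u$, and then $\wt S(u)\le S(t_u-)$ and $(\wt G,\wt m)(u)=(G,m)(t_u-)$.
\end{itemize}
Both $s/g$ and $s(1+nsg)^{-11/20}$ increase in $s$ and decrease in $g$. Therefore $\wt\omega_n=\omega_n$. If $S(\tau-)=0$, then $t_u<\tau$ and $t_u\to\tau$. So each of \eqref{cond:A} and \eqref{cond:B} is equivalent to its counterpart as $u\to\infty$, where the counterpart includes the requirement $\wt G>0$ on $[0,\infty)$. If $S(\tau-)>0$, then for large $u$ we have $\wt G(u)=G(\tau-)$, and both counterparts reduce to $G(\tau-)>0$. This agrees with our convention.

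If $S$ is continuous, then $R=[0,\infty]$, and $r=\wt r\circ\Lambda$ holds $\dd\Lambda$-almost everywhere. Thus $I_K(t)\ge\wt I_K(\Lambda(t))$, with equality at the points $t_u$. So \eqref{cond:int} is preserved as well.

\emph{From now on we drop the tildes.} Thus $S(t)=e^{-t}$, and with $\|x\|_R=\sup_R|x|$,
\[
 D_n=\|W_n\|_R,\qquad D_n^*=\|W_n^*\|_R,\qquad m(t)=\E\sup_{R\cap[0,t]}|W| .
\]
The set $R$ contains $0$, $\infty$ and at least one other point. Let $h(t)=nP(X_1\ge t)$ be the expected number at risk. It is left-continuous, and $\sigma^2(t)=\int_0^t n/h(s)\,\dd s$. For $1\le\ell\le n$ put $t_n(\ell)=\max\{t:h(t)\ge\ell\}$. Then $nH(t_n(\ell))\le\ell$ and $m_n=m(t_n(1))$. For $s\le t$,
\begin{equation}\label{eq:basic}
 h(s)\ge e^{t-s}h(t),\qquad r(t)\ge e^{s-t}r(s),\qquad
 \Var W(t)=\int_0^te^{-2(t-v)}r(v)\,\dd v .
\end{equation}
The variable $\zeta(t)=W(t+1)-e^{-1}W(t)$ is independent of $W$ on $[0,t]$, and
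\begin{equation}\label{eq:zeta}
 \Var W(t+1)\ge\Var\zeta(t)=\int_t^{t+1}e^{-2(t+1-v)}r(v)\,\dd v\ge e^{-2}r(t).
\end{equation}
Finally, suppose that $G>0$ on $[0,\infty)$, that $r$ is unbounded and that $u_k\to\infty$. Since $r$ is locally bounded, we can choose $t_k$ with
\begin{equation}\label{eq:record}
 t_k\le u_k,\qquad t_k\to\infty,\qquad r\le2r(t_k)\ \text{ on }[0,u_k].
\end{equation}

\subsection*{The integral test and the finite-sample bounds}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Here $R=[0,\infty]$ and $I_K(t)=\int_0^t\exp(-Kr(t)/r(s))\,\dd s$. Put $M(t)=\sup_{[0,t]}|W|$.

If $r\to0$, then \eqref{cond:int} follows from Fatou's lemma. If $r\not\to0$, then by \eqref{eq:basic} there is a $c>0$ such that $\{r\ge c\}$ has infinite Lebesgue measure and contains infinitely many integers. The first property gives \eqref{cond:int} if $r$ is bounded. The second, together with \eqref{eq:zeta} and the independence of the $\zeta(j)$, gives $M(t)\to\infty$ almost surely. Weak convergence on compact intervals then yields $D_n\oPo\infty$.

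Assume \eqref{cond:int}. A standard normal variable $Z$ satisfies $P(|Z|>z)\ge c_0e^{-z^2}$ for all $z\ge0$, with some $c_0>0$. Moreover $\Var\zeta(j)\ge e^{-3}r(s)$ for $s\in[j-1,j]$. Hence, for each $x>0$ and with $K=4e^3x^2$,
\[
 P(M(t)\le x\rho(t))\le\prod_{1\le j\le t-1}P(|\zeta(j)|\le2x\rho(t))
 \le\exp\big(-c_0(I_K(t)-2)\big)\longrightarrow0 .
\]
This proves \eqref{cond:B}.

Now suppose that $I_K(u_k)$ is bounded for some $K$ and some $u_k\to\infty$. Then $r$ is unbounded. Choose $t_k$ as in \eqref{eq:record}, so that $I_{2K}(t_k)\le I_K(u_k)$. Put $z=\one_{[0,t_k]}\,r/r(t_k)\le2$ and
\[
 z_j=\int_{-\infty}^{j+1}2e^{-2(j+1-s)}z(s)\,\dd s,\qquad j=0,1,\dots
\]
Then $e^{-2j}\sigma^2((j+1)\wedge t_k)=e^2z_jr(t_k)/2$. Let $\lambda\ge\max(4,2K)$. The function $y\mapsto e^{-\lambda/y}$, with value $0$ at $0$, is convex on $[0,2]$. Apply the exponential maximal inequality for $B$ to each $[j,j+1]\cap[0,t_k]$, and then use Jensen's inequality:
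\[
 P\big(M(t_k)>e\sqrt\lambda\,\rho(t_k)\big)\le2\sum_je^{-\lambda/z_j}
 \le6I_\lambda(t_k)\le6e^{-(\lambda-2K)/2}I_{2K}(t_k).
\]
For a large fixed $\lambda$ this is less than $1/2$ for all $k$. Lemma~\ref{lem:small} with $\eps=1/2$ gives $m(t_k)\le4e\sqrt\lambda\,\rho(t_k)$. So \eqref{cond:B} fails.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorems~\ref{thm:finite} and~\ref{thm:band}\textnormal{(a)}]
Put $\eps=(\omega_n/m_n)^{1/5}$. We may assume $\eps\le1/2$. Work on the space of Lemma~\ref{lem:coupling}. Let $M$ be the supremum of $|W|$ over $R\cap\{h\ge1\}$, so that $\E M=m_n$, and let $\Psi$ be its distribution function. For the finitely many nonempty sets
\[
 J_j=\{t\in R:2^j\le h(t)<2^{j+1}\},\qquad j\ge0,
\]
put $Z_j^\pm=\sup_{J_j}(\pm W)$ and $\eta_j=\eps^4m_n2^{-j/20}$. By \eqref{eq:basic}, $S$ varies by at most a factor $2$ on $J_j$. After Brownian scaling, Lemma~\ref{lem:anti} therefore applies to $Z_j^\pm$. For $x\ge\eps^2m_n$ it gives
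\begin{equation}\label{eq:near}
 P\big(|Z_j^\pm-x|\le\eta_j\text{ for some $j$ and some sign}\big)
 \le8\sum_{j\ge0}\sqrt{\eta_j/x}\le C\eps .
\end{equation}
Lemmas~\ref{lem:anti} and~\ref{lem:small} also show that $\Psi$ is continuous and that $\Psi(\eps^2m_n)\le\eps$.

Suppose that $\xi\le1/\eps$. By \eqref{eq:global} we have $|W_n-W|\le\eta_j$ on $J_j$, and $|W_n|\le\eps^4m_n<x$ on $\{h<1\}$. Outside the event in \eqref{eq:near}, it follows that $D_n\le x$ if and only if $M\le x$. Values $x<\eps^2m_n$ are covered by monotonicity. Since $P(\xi>1/\eps)\le C\eps$, we obtain
\begin{equation}\label{eq:true}
 \sup_x|P(D_n\le x)-\Psi(x)|\le C\eps .
\end{equation}
The same argument applies conditionally to $W_n^*$ and $W'$, because $W'$ is independent of the data. Thus
\begin{equation}\label{eq:boot}
 \E\sup_x|P^*(D_n^*\le x)-\Psi(x)|\le C\eps+\E P^*(\xi>1/\eps)\le C\eps .
\end{equation}
Together these give $\E\,\cK_n\le C\eps$.

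The bootstrap law has finite support, so $D_n\le q_n^*(\alpha)$ if and only if $P^*(D_n^*<D_n)<1-\alpha$. By \eqref{eq:boot} and Markov's inequality, $P^*(D_n^*<D_n)$ is within $\sqrt\eps$ of $\Psi(D_n)$, except with probability $C\sqrt\eps$. By \eqref{eq:true}, the law of $\Psi(D_n)$ is within Kolmogorov distance $C\eps$ of the uniform law. Hence $|\pi_n(\alpha)-(1-\alpha)|\le C\sqrt\eps$.
\end{proof}

\subsection*{Two ways in which the bootstrap fails}

\begin{lemma}\label{lem:short}
If $u_0=\inf\{t\ge0:G(t)=0\}$ is finite, then $\wh S_n(\infty)\oPo e^{-u_0}$ and $\sup|S_n^*-\wh S_n|\oPo0$. Consequently neither $\cK_n$ nor $\cB_n$ tends to zero, and $\pi_n(\alpha)\to0$ for every $\alpha$.
\end{lemma}

\begin{proof}
Fix $\ell\ge1$. Then $t_n(\ell)\uparrow u_0$. The expected number of events after $t_n(\ell)$ is $\int_{t_n(\ell)}^{u_0}h\,\dd s\le\ell(u_0-t_n(\ell))\to0$. With probability tending to one, both estimators are therefore constant from $t_n(\ell)$ on. On the event $\{\xi\le\ell^{1/5}\}$, \eqref{eq:ratio} shows that both are within $\ell^{-1/5}$ of $S$ on $[0,t_n(\ell)]$. Let $n\to\infty$ and then $\ell\to\infty$. The consequences follow because $W_n(\infty)/\sqrt n$ has a positive limit, while $\sup|W_n^*|/\sqrt n$ tends to zero.
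\end{proof}

The next lemma is the main step for necessity. We exhibit two configurations of the largest observations that lead to different bootstrap laws. If the second configuration is too unlikely to be used, then the true law already differs from the bootstrap law in the first.

\begin{lemma}\label{lem:fail}
Let $G>0$ on $[0,\infty)$. Let $R\subset[0,\infty]$ be any set containing $0$ and $\infty$, and define $m$ with respect to this set. Suppose that $t_k\to\infty$ and that, with $\rho_k=\rho(t_k)$ and a constant $Q\ge1$,
\begin{equation}\label{eq:hyp}
 \sup_{[0,t_k]}\rho\le Q\rho_k,\qquad m(t_k)\le Q\rho_k .
\end{equation}
Then there are $\lambda\ge1$ and $n_k\to\infty$ such that the functions
$f_k(x)=1\wedge\big(\|x\|_R/(\lambda\rho_k)-1\big)^+$ satisfy
\[
 \liminf_{k\to\infty}P\big(|\E^*f_k(W_{n_k}^*)-\E f_k(W_{n_k})|\ge0.1\big)>0 .
\]
\end{lemma}

\begin{proof}
Take an absolute constant $K$ with $P(\xi>K)\le10^{-3}$ in Lemma~\ref{lem:coupling}, and put $\lambda=(K+2000)Q$. Fix $\mu\ge16\lambda^2$ with $K\mu^{-2/5}\le1/2$. Let $n=n_k=\lceil\mu/H(t_k)\rceil$. Then $\mu\le nH(t_k)\le2\mu$, and
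\begin{equation}\label{eq:big}
 \tfrac12\sqrt n\,S(t_k)\ge\tfrac12\sqrt\mu\,\rho_k\ge2\lambda\rho_k .
\end{equation}

\emph{Step 1: censoring is likely just before $t_k$.}
Put $L=4Q^2$ and $s=s_k=\inf\{t\ge0:H(t)\le LH(t_k)\}$. For large $k$ we have $0<s\le t_k$ and $H(s)\le LH(t_k)\le H(s-)$. Let $d=S(t_k)/S(s)$ and $g=G(t_k)/G(s-)$. Then $d\ge1/L$ and $dg\le1/L$. From $r(s-)\le Q^2r(t_k)$ we get $g\le Q^2d$. Hence $g^2\le Q^2/L=1/4$.

Let $p$ be the conditional probability, given $X_1\ge s$, that $X_1$ is censored and lies in $[s,t_k]$. An observation equal to $s$ is almost surely censored. Therefore
\[
 p\ge d(1-g)\ge\frac1{2L},\qquad 1-p\le\frac{H(s)}{H(s-)}\le\frac{2L\mu}{h(s)} .
\]
Since $\log p\ge-(1-p)/p$,
\begin{equation}\label{eq:power}
 p^{\,y}\ge c:=\exp(-8L^2\mu)\qquad\text{for }0\le y\le2h(s).
\end{equation}

\emph{Step 2: the bootstrap up to time $s$.}
Let $\mathcal A$ be the event that
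\[
 |W_n^*|\le\lambda\rho_k\text{ on }(R\cap[0,s])\cup\{s\},\qquad
 S_n^*(s)\ge\tfrac12S(s),\qquad \tfrac12h(s)\le Y(s)\le2h(s).
\]
On $[0,t_k]$ we have $h\ge\mu\ge K$. If $\xi\le K$, then \eqref{eq:local} and \eqref{eq:ratio} give $|W_n^*-W'|\le KQ\rho_k$ and $\min(\wh S_n,S_n^*)\ge S/2$ on this interval. By \eqref{eq:basic} and \eqref{eq:hyp}, the supremum of $|W'|$ over $(R\cap[0,s])\cup\{s\}$ has mean at most $2Q\rho_k$. Markov's inequality for this supremum and Chebyshev's inequality for $Y(s)$ now give $P(\mathcal A^c)\le3\cdot10^{-3}$. Hence
\[
 \Omega_k=\{P^*(\mathcal A)\ge0.99\}
\]
has probability at least $1/2$.

Up to a null set, $\Omega_k$ is determined by the observations smaller than $s$ and the set of indices of the others. Given this information, the other $Y(s)$ observations are i.i.d.\ with the law of $(X_1,\delta_1)$ given $X_1\ge s$. On $\Omega_k$ we have $h(s)/2\le Y(s)\le2h(s)$.

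\emph{Step 3: the largest observations.}
Let $E_1$ be the event that all these $Y(s)$ observations are censored in $[s,t_k]$. By \eqref{eq:power}, $P(\Omega_k\cap E_1)\ge c/2$. On $E_1$ the process $W_n^*$ is constant on $[s,\infty]$. Thus
\begin{equation}\label{eq:E1}
 \E^*f_k(W_n^*)\le0.01\qquad\text{on }\Omega_k\cap E_1 .
\end{equation}
Let $\nu_k=nP(X_1>t_k,\delta_1=1)$. Suppose first that $\nu_k\le0.1$. With probability at least $0.8$ there is no event after $t_k$ and $\wh S_n(t_k)\ge S(t_k)/2$. In that case $W_n(\infty)\ge2\lambda\rho_k$ by \eqref{eq:big}. So $\E f_k(W_n)\ge0.8$, and \eqref{eq:E1} gives the required discrepancy.

Suppose now that $\nu_k>0.1$. Let $E_2$ be the event that one of the $Y(s)$ observations is an event after $t_k$ and the others are censored in $[s,t_k]$. On $\Omega_k$ its conditional probability is
\[
 Y(s)\,\frac{\nu_k}{h(s)}\,p^{Y(s)-1}\ge\frac c{20} .
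\]
On $E_2$ we have $\wh S_n(\infty)=0$. The resample omits the last event with probability $(1-1/n)^n\ge1/4$, and then $W_n^*(\infty)=\sqrt nS_n^*(s)$. On $\mathcal A$ this value is at least $2\lambda\rho_k$, by \eqref{eq:big}. Thus
\begin{equation}\label{eq:E2}
 \E^*f_k(W_n^*)\ge0.24\qquad\text{on }\Omega_k\cap E_2 .
\end{equation}
The number $\E f_k(W_n)$ is not random. By \eqref{eq:E1} and \eqref{eq:E2}, it differs from $\E^*f_k(W_n^*)$ by at least $0.1$ throughout one of the two events. In all cases the probability in the lemma is at least $c/40$ for large $k$.
\end{proof}

\subsection*{The characterizations}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the last assertion of Theorem~\ref{thm:finite}]
We know that $\omega_n/m_n\to0$ implies $\cK_n\oPo0$. It remains to show that \eqref{cond:B} implies $\omega_n/m_n\to0$, and that $\cK_n\oPo0$ implies \eqref{cond:B}.

Assume \eqref{cond:B}. Then $v_n=t_n(1)\to\infty$, and $m_n=m(v_n)$ is eventually bounded away from zero. Given $\eps>0$, choose $v$ with $\rho\le\eps m$ on $[v,\infty)$. The expression under the supremum defining $\omega_n$ is at most $\rho(t)(1+nH(t))^{-1/20}$. This tends to zero uniformly on $[0,v]$, and it is at most $\eps m_n$ on $[v,v_n]$. For $t>v_n$ the expression is at most $\sqrt nS(v_n)\le\rho(v_n)\le\eps m_n$. Hence $\omega_n/m_n\to0$.

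Assume that \eqref{cond:B} fails. By Lemma~\ref{lem:short} we may suppose that $G>0$ on $[0,\infty)$. There are $u_k\to\infty$ with $m(u_k)=O(\rho(u_k))$, and in particular $\inf_k\rho(u_k)>0$. If $\rho$ is bounded, take $t_k=u_k$. Otherwise take $t_k$ from \eqref{eq:record}. In either case \eqref{eq:hyp} holds for some $Q$. The function $f_k$ of Lemma~\ref{lem:fail} is a monotone function of $\|x\|_R$ with values in $[0,1]$. Therefore $|\E^*f_k(W_n^*)-\E f_k(W_n)|\le\cK_n$, and $\cK_n$ does not tend to zero in probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:process}]
Under \eqref{cond:A}, the preceding argument with $1$ in place of $m$ shows that $\omega_n\to0$. Take right limits in \eqref{eq:global}. This shows that $W_n$ and $W_n^*$ are uniformly within $\xi\omega_n$ of two c\`adl\`ag processes with a common law, the second of which is independent of the data. The same is true after composition with $\Lambda$. Hence $\cB_n\le\omega_n(\E\xi+\E^*\xi)\oPo0$.

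Let \eqref{cond:A} fail. Again we may suppose that $G>0$ on $[0,\infty)$. Choose $u_k\to\infty$ with $\inf_k\rho(u_k)>0$, and choose $t_k$ as in the preceding proof. Then $\inf_k\rho(t_k)>0$. Apply Lemma~\ref{lem:fail} with the set $\{0,\infty\}$, for which $m\equiv0$. On the original time scale the functions $f_k$ depend only on $x(0)$ and $x(\tau)$, and their Lipschitz constants are bounded. So $\cB_n$ does not tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}\textnormal{(b)}]
By Lemma~\ref{lem:short} we may suppose that $G>0$ on $[0,\infty)$ and that $\rho(t_k)/m(t_k)\to\infty$ for some $t_k\to\infty$. Here $R=[0,\infty]$, so
\begin{equation}\label{eq:varm}
 \Var W(t)\le\tfrac\pi2\,m(t_k)^2\qquad\text{for }t\le t_k .
\end{equation}
Fix $\eps\in(0,1)$. Choose $K$ with $P(\xi>K)\le\eps$ for all $n$, and choose $\ell\ge K$ with $K\ell^{-2/5}\le1/20$. Put $n=\lceil\eps/H(t_k)\rceil$, $s_k=t_n(\ell)$ and $a_k=\sqrt nS(t_k)$. Then $nH(t_k)\to\eps$, $m(t_k)=o(a_k)$, and $s_k\le t_k$ for large $k$.

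Since $h<\ell$ on $(s_k,t_k]$, we have $\Var W(t_k)\ge a_k^2(t_k-s_k)/\ell$. By \eqref{eq:varm}, $t_k-s_k\to0$. So the expected number of events after $s_k$ is at most $\ell(t_k-s_k)+nH(t_k)\to\eps$.

Suppose that there is no such event and that $\xi\le K$. Then \eqref{eq:ratio} gives $D_n\ge\sqrt n\wh S_n(s_k)\ge a_k/2$. It also gives $|W_n^*|\le ea_k/20<a_k/4$ on $[t_k-1,s_k]$, and hence on $[t_k-1,\infty]$. On $[0,t_k-1]$, \eqref{eq:local} gives $|W_n^*|\le|W'|+K\rho$. By \eqref{eq:zeta} and \eqref{eq:varm}, the supremum of this bound is $O_P(m(t_k))=o_P(a_k)$. Therefore $P(D_n^*\ge D_n)\le2\eps+o(1)$.

The band covers $S$ only if $P^*(D_n^*\ge D_n)>\alpha$. Markov's inequality yields $\liminf_n\pi_n(\alpha)\le2\eps/\alpha$, and $\eps$ was arbitrary.
\end{proof}

\section{A Joint Coupling of Sample and Resample}\label{app:coupling}

We remain in the exponential model. The following result of \cite{mason01} sharpens those of \cite{cchm86} and \cite{mvz87}. For $n\ge2$, the uniform empirical process $\alpha_n$ and a Brownian bridge $B_n$ can be constructed so that, for $0\le\nu<1/2$ and $y\ge0$,
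\begin{equation}\label{eq:mason}
 P\Big(\sup_{1/n\le s\le1-1/n}\frac{n^\nu|\alpha_n(s)-B_n(s)|}{(s(1-s))^{1/2-\nu}}>y\Big)\le K_\nu e^{-c_\nu y}.
\end{equation}
The positive constants $K_\nu$ and $c_\nu$ depend only on $\nu$. We use $\nu=1/6$.

\begin{lemma}\label{lem:coupling}
For every $n$ and $G$ there is a probability space carrying the sample, the bootstrap sample, two copies $W,W'$ of $S\cdot(B\circ\sigma^2)$ on $\{h>0\}$, and a random variable $\xi\ge1$ with $\E\xi\le C$, such that $W'$ is independent of the sample and the following holds. At every $t$ with $h(t)\ge\xi$,
\begin{align}
 |W_n-W|+|W_n^*-W'|&\le\xi\sqrt n\,S\,h^{-3/5}\le\xi\rho,\label{eq:local}\\
 |\wh S_n/S-1|+|S_n^*/S-1|&\le\xi h^{-2/5}.\label{eq:ratio}
\end{align}
At every $t\in[0,\infty]$,
\begin{equation}\label{eq:global}
 \big|W_n-W\one\{h\ge1\}\big|+\big|W_n^*-W'\one\{h\ge1\}\big|\le\xi\,\omega_n(1+h)^{-1/20}.
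\end{equation}
\end{lemma}

The space will be a product whose first factor carries the sample. On it, $P^*$ denotes integration over the second factor.

\begin{proof}
\emph{Step 1: uniform variables.}
As in \cite{burke81}, we encode each observation by a single uniform variable. Put
\begin{align*}
 h_1(t)&=nP(X_1>t,\delta_1=1)=\int_t^\infty h\,\dd s,& Y_1(t)&=\#\{i:X_i>t,\delta_i=1\},\\
 h_0(t)&=nP(X_1\ge t,\delta_1=0),& Y_0(t)&=\#\{i:X_i\ge t,\delta_i=0\}.
\end{align*}
Then $h=h_0+h_1$ and $Y(t)=Y_0(t)+Y_1(t-)$. Let $U_1,\dots,U_n$ be i.i.d.\ uniform on $(0,n)$. If $U_i<h_1(0)$, set $\delta_i=1$ and $X_i=\inf\{t:h_1(t)\le U_i\}$. Otherwise set $\delta_i=0$ and $X_i=\sup\{t:h_0(t)\ge n-U_i\}$. These pairs have the required law. Define
\[
 a_1(x)=\#\{i:U_i<x\}-x,\qquad a_0(x)=-a_1(n-x),\qquad 0\le x\le n .
\]
Then $Y_j=h_j+a_j\circ h_j$ for $j=0,1$.

On the second factor take another such uniform sample $V_1,\dots,V_n$, with corresponding functions $a_j'$. Let the $i$th bootstrap draw be $U_{k:n}$ if $k-1\le V_i<k$. The bootstrap counts satisfy $Y_j^*=h_j+a_j^*\circ h_j$, where
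\begin{equation}\label{eq:compose}
 a_j^*(x)=a_j(x)+a_j'\big(x+a_j(x)\big).
\end{equation}

Put $\gamma=1/30$. Let $b_1(x)=\sqrt nB_n(x/n)$ be the bridge coupled with the $U_i$ by \eqref{eq:mason}, and let $b_0(x)=-b_1(n-x)$. For $n=1$ any bridge will do. Define $b_j'$ in the same way on the second factor. There is a random variable $\kappa\ge1$, each moment of which is bounded uniformly in $n$, such that all four pairs $(a,b)=(a_j,b_j),(a_j',b_j')$ satisfy
\begin{equation}\label{eq:adm}
\begin{split}
 |a(x)-b(x)|&\le\kappa(1+x)^{1/3},\\
 |b(x)-b(y)|&\le\kappa(1+x)^\gamma(1+x-y)^{1/2},\qquad0\le y\le x\le n .
\end{split}
\end{equation}
For the second line, first consider a Brownian motion with $x\in[i,i+1]$ and $y\in[k,k+1]$, where $k\le i$. The bound with constant $z$ fails there with probability at most $C\exp(-z^2(1+i)^{2\gamma}/C)$. Now sum over $k$ and $i$, and write the bridge as $B(x)-xB(n)/n$. The first line follows from \eqref{eq:mason} on $[1,n-1]$. On the two remaining unit intervals it follows from the second line and the bounded moments of the number of sample points in them.

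From now on, $\lesssim$ and $O(\cdot)$ hide factors of the form $C\kappa^C$. By \eqref{eq:adm}, $|a_j(x)|\lesssim(1+x)^{1/2+\gamma}$. Hence
\[
 \big|a_j'(x+a_j(x))-b_j'(x)\big|\lesssim(1+x)^{1/3}+(1+x)^{1/4+3\gamma/2}\lesssim(1+x)^{1/3}.
\]
By \eqref{eq:compose}, the pairs $(a_j^*,b_j+b_j')$ also satisfy \eqref{eq:adm}, with $C\kappa^C$ in place of $\kappa$.

\emph{Step 2: a linear map.}
For bounded measurable $f$, bounded right-continuous $f_1$ and $h(t)>0$, define
\[
 \cL(f_1,f)(t)=\frac{f_1(0)}{h(0)}-\frac{f_1(t)}{h(t)}+\int_{[0,t)}f_1\,\dd(1/h)-\int_0^t\frac fh\,\dd s .
\]
If $f_1$ has bounded variation, the first three terms equal $-\int_{(0,t]}h^{-1}\dd f_1$. If $|f_1|,|f|\le h^\theta$ on $[0,t]$ with $0<\theta<1$, then
\begin{equation}\label{eq:Lbound}
 |\cL(f_1,f)(t)|\le\Big(2+\frac2{1-\theta}\Big)h(t)^{\theta-1}.
\end{equation}
Indeed, right-continuity gives $|f_1(s)|\le h(s+)^\theta$ for $s<t$. So the first integral is at most $\int_0^{1/h(t)}z^{-\theta}\dd z$ in absolute value, even if $h$ has jumps. The second integral is bounded by means of \eqref{eq:basic}.

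Put $\Delta_1=Y_1-h_1$, $\Delta=Y-h$, $g_1=b_1\circ h_1$ and $g=g_1+b_0\circ h_0$. Define $g_1'$ and $g'$ from the $b_j'$ in the same way, and set
\[
 W=-\sqrt n\,S\,\cL(g_1,g),\qquad W'=-\sqrt n\,S\,\cL(g_1',g').
\]
These are centered Gaussian processes, and they are continuous because $g_1$ and $g_1'$ are. The pair $(g_1,g)$ has the same covariances as $(\Delta_1,\Delta)$. Furthermore,
$\cL(\Delta_1,\Delta)(t)=\int_{(0,t]}h^{-1}(\dd N-Y\dd s)$ is a martingale with variance $\sigma^2(t)/n$. So $W$ and $W'$ have the required law.

\emph{Step 3: a deterministic expansion.}
Wherever $h\ge1$, \eqref{eq:adm} gives
\begin{equation}\label{eq:dev}
 |\Delta_1-g_1|+|\Delta-g|\lesssim h^{1/3},\qquad
 |\Delta_1|+|\Delta|+|g_1|+|g|\lesssim h^{1/2+\gamma}.
\end{equation}
Since $h_1$ and $g_1$ are continuous, the same bounds hold for the left limits of $\Delta_1$. In particular $N\{s\}\lesssim h(s)^{1/3}$. Choose $\ell=C\kappa^C\ge1$ so large that $h/2\le Y\le2h$ and $N\{s\}\le Y(s)/2$ wherever $h\ge\ell$.

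Fix $t$ with $h(t)\ge\ell$. Take logarithms in \eqref{eq:km}, and insert $\dd N=h\,\dd s-\dd\Delta_1$ and $1/Y=1/h-\Delta/h^2+\Delta^2/(h^2Y)$. This gives
\begin{equation}\label{eq:expand}
 -\log\wh S_n(t)=t+\cL(\Delta_1,\Delta)(t)+\int_{(0,t]}\frac{\Delta}{h^2}\,\dd\Delta_1
 +\int_{(0,t]}\frac{\Delta^2}{h^2Y}\,\dd N+\mathcal R,
\end{equation}
where $0\le\mathcal R\le\sum_{s\le t}(N\{s\}/Y(s))^2$.

We bound the last three terms on each interval $J=\{s\in(0,t]:q\le h(s)<2q\}$, where $q=2^ih(t)$ and $i\ge0$. We have $N(J)\le4q$ and $\int_Jh\,\dd s\le2q$, so the total variation of $\Delta_1$ on $J$ is at most $6q$. The contribution of $J$ to $\mathcal R$ is $O(q^{-2/3})$. Its contribution to the second integral is $O(q^{-1+2\gamma})$.

For the first integral, split $J$ according to the value of $h$ into at most $q^{1/3}+1$ intervals, on each of which $h$ varies by at most $q^{2/3}$. The nonincreasing functions $h_0$ and $h_1$ then vary by no more than this. By \eqref{eq:adm} and \eqref{eq:dev}, the oscillation of $\Delta$ on each piece is $O(q^{1/3+\gamma})$, and that of $\Delta/h^2$ is $O(q^{-5/3+\gamma})$. Replacing $\Delta/h^2$ on each piece by one of its values there changes the integral over $J$ by $O(q^{-2/3+\gamma})$. Each of these values is $O(q^{-3/2+\gamma})$, and the increment of $\Delta_1$ over each piece is $O(q^{1/2+\gamma})$. Thus
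\[
 \Big|\int_J\frac{\Delta}{h^2}\,\dd\Delta_1\Big|\lesssim q^{-2/3+\gamma}+q^{1/3}q^{-1+2\gamma}\lesssim q^{-3/5}.
\]
Sum over $i$. Then use \eqref{eq:Lbound} with $\theta=1/3$ to replace $(\Delta_1,\Delta)$ by $(g_1,g)$ in \eqref{eq:expand}. We obtain
\[
 \log(\wh S_n/S)=-\cL(g_1,g)+O(h^{-3/5})\qquad\text{on }\{h\ge\ell\}.
\]
This argument used only \eqref{eq:adm}, and it allowed ties. After enlarging $\ell$ it applies to the bootstrap sample too, and gives
\[
 \log(S_n^*/S)=-\cL(g_1,g)-\cL(g_1',g')+O(h^{-3/5})\qquad\text{on }\{h\ge\ell\}.
\]
By \eqref{eq:Lbound} with $\theta=1/2+\gamma$,
\begin{equation}\label{eq:Lg}
 |\cL(g_1,g)|+|\cL(g_1',g')|\lesssim h^{-7/15}\qquad\text{on }\{h\ge1\}.
\end{equation}
Enlarge $\ell$ once more, so that both logarithms are at most $1/2$ in absolute value on $\{h\ge\ell\}$. Exponentiation adds an error $O(h^{-14/15})$. This proves \eqref{eq:local} and \eqref{eq:ratio} with $\xi=C\kappa^C\ge\ell$.

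\emph{Step 4: the whole line.}
On $\{h\ge\ell\}$ we have $\sqrt nSh^{-3/5}\lesssim\omega_n(1+h)^{-1/20}$, which gives \eqref{eq:global} there. Put $t_0=t_n(\ell)$ if $n\ge\ell$, and $t_0=0$ otherwise. Then $nH(t_0)\le\ell$, so $\sqrt nS(t_0)\lesssim\omega_n$. Also $\wh S_n(t_0)$ and $S_n^*(t_0)$ are at most $2S(t_0)$. By monotonicity, $|W_n|$ and $|W_n^*|$ are at most $2\sqrt nS(t_0)$ on $[t_0,\infty]$. By \eqref{eq:Lg}, $|W|+|W'|\lesssim\sqrt nS(t_0)$ on $\{1\le h<\ell\}$. Since $(1+h)^{1/20}\lesssim1$ on $\{h<\ell\}$, \eqref{eq:global} holds everywhere with a suitable $\xi=C\kappa^C$. The mean of $\xi$ is bounded by an absolute constant.
\end{proof}

\section{Two Inequalities for Gaussian Suprema}\label{app:gauss}

\begin{lemma}\label{lem:anti}
Let $J$ be a nonempty set, let $u:J\to[0,\infty)$ be bounded, and let $w:J\to[1/2,1]$. Then $Z=\sup_{t\in J}w(t)B(u(t))$ satisfies
\[
 P(|Z-x|\le\eta)\le4\sqrt{\eta/x}\qquad\text{for all }x,\eta>0 .
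\]
\end{lemma}

\begin{proof}
By scaling let $x=1$. We may assume $\eta\le1/16$. By Doob's inequality, $\sup_{[0,\eta]}B\ge1/2$ has probability at most $4\eta$. Outside this event, $|Z-1|\le\eta$ implies $Z=Z'$, where $Z'$ is the supremum over those $t$ with $u(t)\ge\eta$. If there are no such $t$, we are done. Otherwise condition on the increments of $B$ after time $\eta$. Then $Z'$ is an increasing function of $B(\eta)$ with slope at least $1/2$. So $|Z'-1|\le\eta$ confines $B(\eta)$ to an interval of length at most $4\eta$. The total probability is at most $4\eta+4\eta/\sqrt{2\pi\eta}\le4\sqrt\eta$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $M$ be the supremum of the absolute value of a separable centered Gaussian process, with $0<\E M<\infty$. Then $P(M\le\eps^2\E M)\le\eps$ for $0<\eps\le1/2$.
\end{lemma}

\begin{proof}
Let $v^2$ be the supremum of the variances. If $v>\eps\E M$, a single coordinate bounds the probability by $P(|Z|\le\eps)\le\eps$, with $Z$ standard normal. Otherwise the Gaussian Poincar\'e inequality gives $\Var M\le v^2\le\eps^2(\E M)^2$. Chebyshev's inequality then bounds the probability by $\eps^2/(1-\eps^2)^2\le\eps$.
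\end{proof}

\end{document}
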